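# Optimal loss and resonant enhancement of superfluidity in a Rashba spin-orbit-coupled Fermi gas

Claude

*Autonomous unpublished manuscript*

## Abstract

Spin-selective loss was recently found numerically to enhance the pairing gap Δ of a two-dimensional Rashba Fermi gas. We analyze the same non-Hermitian mean-field equations without further approximation. We prove that they have a unique solution and that, for every density, spin-orbit coupling α and binding energy $E_b$, the gap first rises with the loss Γ and is largest at a finite Γ. At weak coupling we determine the optimal loss and the maximal gap, including its prefactor. For generic Γ, loss changes the exponent in the power law relating Δ to $E_b$. At special values of Γ the power law is replaced by an inverse power of $L=\ln(E_F/E_b)$. The peak gap scales as $L^{-3/2}$ when the exceptional ring meets the Fermi level, and as $L^{-2}$ when the ring of band minima does. The enhancement over the lossless gas is therefore unbounded, and for $\alpha<v_F/\sqrt2$ the gap has two separate peaks.

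## I. Introduction

Conditioning an open quantum gas on the absence of particle loss leads to a non-Hermitian (NH) Hamiltonian [1]. BCS theory has been extended to this setting [2], including lattice models in which exceptional points and the density of states together shape the superfluid phase [3,4]. Fermions with both spin-orbit coupling (SOC) and spin-dependent loss have been realized experimentally [5].

Without SOC or loss, the two-dimensional mean-field gap is $\sqrt{2E_FE_b}$ [6], which is exponentially small in $L=\ln(E_F/E_b)$. Rashba SOC increases it [7]. Cappelluti, Grimaldi and Marsiglio showed that the van Hove singularity at the Rashba band bottom makes the pair binding energy quadratic in the coupling at low density [8]. Zhou and Cui found that spin-selective loss, acting as an imaginary Zeeman field, enhances pairing in three dimensions [9]. They traced the effect to a larger coupling between low-energy states.

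The closest work is that of Zhu, Zhou and Zhong [10], who solved the two-dimensional problem numerically at fixed density. For $E_b=0.002E_F$ and $0.9E_F$ and several SOC strengths, they found a gap that rises and then falls with the loss. They also identified regimes with one and three exceptional rings. Their results leave open whether the enhancement always occurs, which loss is optimal, and how large the gap can become.

This paper answers the first question for all parameters, and the other two at weak coupling. It also finds a second peak, produced by the exceptional ring, that is not reported in Refs. [9,10]. All results are analytic.

Section II reduces the mean-field equations to a real form. Section III treats the ground state and the weak-coupling exponent, Sec. IV treats the resonances, and Sec. V concludes. The longer proofs are in the appendices.

## II. Model Hamiltonian

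We use the model of Ref. [10], with $\hbar=1$. The single-particle Hamiltonian is

$$
\mathcal H_0(\mathbf k)=\xi+\alpha(k_y\sigma_x-k_x\sigma_y)+i\Gamma\sigma_z,\qquad \xi=\epsilon-\mu,\quad \epsilon=k^2/2m, \tag{1}
$$

with $\alpha>0$ and $\Gamma\ge0$. The contact interaction is fixed by $1/g=-S^{-1}\sum_{\mathbf k}(2\epsilon+E_b)^{-1}$, where $S$ is the area. The density is $n=k_F^2/2\pi$, and $E_F=k_F^2/2m=mv_F^2/2$. As in Ref. [10], the two pair fields are uniform and have a common value $\Delta>0$. We write

$$
d=\Delta^2,\quad G=\Gamma^2,\quad r=\tfrac12m\alpha^2,\quad x=\frac{G}{4r},\quad \lambda^2=\alpha^2k^2=4r\epsilon . \tag{2}
$$

The single-particle exceptional ring lies at energy $x$. The real part of the lower band has a ring of local minima at energy $x-r$.

The quasiparticle energies are $\pm E_+$ and $\pm E_-$, where [9,10]

$$
E_\pm^2=\xi^2+\lambda^2-G+d\pm2\mathcal B,\qquad \mathcal B^2=\lambda^2\xi^2-G(\xi^2+d). \tag{3}
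$$

These can be complex, but the ground state depends only on real combinations of them. Define

$$
\begin{gathered}
Q=\xi^2+G-\lambda^2,\qquad \Sigma=\xi^2+G+\lambda^2,\qquad \Pi=\sqrt{Q^2+2d\Sigma+d^2},\\
W=\left[\xi^2+\tfrac12(\Pi-Q+d)\right]^{1/2},\qquad u=W^2+G .
\end{gathered}\tag{4}
$$

Equation (3) gives $E_+^2E_-^2=\Pi^2$ and $E_+^2+E_-^2+2\Pi=4W^2$. The two energies with positive real part are therefore the roots of

$$
E^2-2WE+\Pi=0. \tag{5}
$$

From Eq. (4) and $\Pi^2=(Q+d)^2+4d\lambda^2$ we also obtain

$$
(W^2-\xi^2)(u-\lambda^2)=du,\qquad 0<u-\lambda^2=\tfrac12(\Pi+Q+d)\le\Pi . \tag{6}
$$

In particular $W^2\ge\xi^2+d$. Regarding $W$ as a function of $(\xi,\lambda^2,G,d)$ and denoting partial derivatives by subscripts, we find

$$
W_d=\frac{u}{2W\Pi},\quad W_\xi=\frac{\xi(u-\lambda^2)}{W\Pi},\quad W_{\lambda^2}=\frac{W^2-\xi^2}{2W\Pi},\quad W_G=\frac{d}{2W\Pi}-W_{\lambda^2}. \tag{7}
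$$

The grand potential is $\sum_{\mathbf k}[\xi-W+d/(2\epsilon+E_b)]$. Let $F(\mu,d,G)=\int_0^\infty[W-\xi-d/(2\epsilon+E_F)]\,\mathrm d\epsilon$. The gap and number equations of Ref. [10] then read

$$
T\equiv2F_d=\int_0^\infty\!\left[\frac{u}{W\Pi}-\frac{2}{2\epsilon+E_F}\right]\mathrm d\epsilon=L,\qquad
N\equiv F_\mu=\int_0^\infty\!(1-W_\xi)\,\mathrm d\epsilon=2E_F. \tag{8}
$$

Since $\mathrm dW/\mathrm d\epsilon=W_\xi+4rW_{\lambda^2}$,

$$
N=A+4r\int_0^\infty W_{\lambda^2}\,\mathrm d\epsilon,\qquad A=\mu+\sqrt{\mu^2+d}. \tag{9}
$$

The number equation therefore implies $\mu<E_F$.

## III. Self-consistent Solution

### A. Ground state

**Theorem 1.** *For all $\alpha,E_b,n>0$ and $\Gamma\ge0$, Eqs. (8) have exactly one solution $(\mu,\Delta)$ with $\Delta>0$. It is real analytic in $\alpha$, $E_b$, $n$ and $\Gamma^2$. Moreover, $\operatorname{Re}E_\pm\ge\Delta$ at every momentum.*

The last statement shows that a large order parameter guarantees an equally large gap in the real part of the spectrum. The next theorem extends the main numerical finding of Ref. [10] to the whole parameter space.

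**Theorem 2.** *Fix any $\alpha,E_b,n>0$.*

*(a) At $\Gamma=0$, $\partial\Delta/\partial(\Gamma^2)>0$.*

*(b) As $\Gamma\to\infty$,*

$$
\Delta=\sqrt{2E_FE_b}\left[1+\frac{\pi m\alpha^2}{2\Gamma}+O\!\left(\frac{\ln\Gamma}{\Gamma^2}\right)\right]. \tag{10}
$$

*Hence Δ attains its maximum at a finite nonzero loss, and this maximum exceeds both the lossless value and the strong-loss limit.*

Theorems 1 and 2(b) are proved in Appendix A. Part (a) is equivalent to a property of the Hermitian Rashba superfluid: its out-of-plane spin susceptibility [11,12] strictly decreases with the gap at fixed density. Appendix B proves this across the entire BCS-BEC crossover.

### B. Weak-coupling gap exponent

At $d=0$, the occupation $1-W_\xi$ equals 1 where $Q<0$. It equals 2 where $Q>0$ and $\xi<0$, and vanishes elsewhere. Since $Q=(\xi-2r)^2-4r(\mu-x+r)$, its zeros for $\mu\ge x-r$ are

$$
\xi_\pm=2r(1\pm s),\qquad s=\sqrt{(\mu-x+r)/r}. \tag{11}
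$$

They lie at $\epsilon=x+r(1\pm s)^2$. The normal-state value of $N$ is thus

$$
N_0=\begin{cases}2\mu+4r,&\mu\ge x,\\ 2\max(\mu,0)+4rs,&x-r\le\mu\le x,\\ 2\max(\mu,0),&\mu\le x-r.\end{cases} \tag{12}
$$

This is continuous, and strictly increasing in μ wherever it is positive. Let $\mu_0(x)$ solve $N_0=2E_F$. The quantities $\mu_0-x$, $\mu_0$ and $\mu_0-x+r$ vanish, and change sign, only at

$$
x_E=E_F-2r,\qquad x_0=r-\frac{E_F^2}{4r},\qquad x_V=E_F+r, \tag{13}
$$

respectively. At most one of $x_E$ and $x_0$ is positive.

**Theorem 3.** *Fix $\alpha,n,\Gamma$ with $x\notin\{x_E,x_0,x_V\}$. As $E_b\to0$,*

$$
\Delta/E_F=(E_b/E_F)^{1/(2w)+o(1)}, \tag{14}
$$

*where $w$ is given by the following table.*

| Range | Fermi level | $w$ |
|---|---|---|
| $0\le x<x_E$ | $\mu_0=x_E$ | $x_E/(x_E-x)$ |
| $0\le x<x_0$ | $s=E_F/2r$ | $s^{-1}\{1+x/[r(1-s^2)]\}$ |
| $\max(x_E,x_0)<x<x_V$ | $s=\sqrt{2+(E_F-x)/r}-1$ | $s^{-1}\{1+x/[r(1-s)]\}$ |
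| $x>x_V$ | $\mu_0=E_F$ | $x/(x-E_F)$ |

The proof in Appendix C shows that $w$ is the density of states at the Fermi level, with each Fermi circle weighted by $\max(\lambda^2,G)/|\lambda^2-G|$. This weight is the Petermann factor [13], which measures the nonorthogonality of the eigenvectors of Eq. (1). It is the Fermi-surface counterpart of the enlarged coupling found in Ref. [9].

For $E_F\ne2r$, the table gives $w(x)>w(0)$ throughout its ranges with $0<x<x_V$. If $E_F>2r$, this also holds for $x>x_V$. In these ranges $\Delta(\Gamma)/\Delta(0)$ diverges as a power of $E_F/E_b$.

## IV. Pairing Resonances

### A. Optimal loss

The weight $w$ diverges when the Fermi level meets the exceptional ring ($x=x_E$) or the van Hove ring ($x=x_V$). The corresponding losses are

$$
\Gamma_E=\alpha\sqrt{k_F^2-2m^2\alpha^2},\qquad \Gamma_V=\alpha\sqrt{k_F^2+m^2\alpha^2}. \tag{15}
$$

The first exists for $\alpha<v_F/\sqrt2$. The two resonances are described by the functions

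$$
\Phi(t)=\int_0^\infty\frac{\mathrm dz}{\sqrt{z^2(z+t)^2+z}},\qquad
\Psi(t)=\int_{-\infty}^\infty\frac{\mathrm dz}{\sqrt{(z^2-t)^2+1}}. \tag{16}
$$

Both are positive and continuous. Rescaling $z$ shows that for large $|t|$ they are $O(|t|^{-1}\ln|t|)$ and $O(|t|^{-1/2}\ln|t|)$, respectively. They therefore have finite maxima $\Phi_*$ and $\Psi_*$, which are pure numbers. In terms of the beta function,

$$
\Phi_*\ge\Phi(0)=\tfrac13B(\tfrac16,\tfrac13)\approx2.80,\qquad \Psi_*\ge\Psi(0)=\tfrac12B(\tfrac14,\tfrac14)\approx3.71 .
$$

**Theorem 4.** *Fix $n$ and $\alpha\ne v_F/\sqrt2$. Let $U_V$ and, if $\alpha<v_F/\sqrt2$, $U_E$ be disjoint compact intervals of positive Γ with $\Gamma_V$ and $\Gamma_E$ in their interiors. As $E_b\to0$,*

$$
\max_{\Gamma\in U_E}\Delta=\Phi_*^{3/2}\,\frac{E_F-m\alpha^2}{L^{3/2}}\,[1+o(1)], \tag{17}
$$

$$
\max_{\Gamma\in U_V}\Delta=\Psi_*^{2}\,\frac{(E_F+m\alpha^2)^{3/2}}{(m\alpha^2/2)^{1/2}\,L^{2}}\,[1+o(1)]. \tag{18}
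$$

*There are constants $C,c>0$ such that, for small $E_b$, $\Delta\le CE_b^{\,c}$ for all $\Gamma\ge0$ outside these intervals. Consequently every optimal loss tends to $\Gamma_E$ if $\alpha<v_F/\sqrt2$, and to $\Gamma_V$ if $\alpha>v_F/\sqrt2$.*

The proof is in Appendix C. Since $1/L$ is the dimensionless coupling, a suitable loss turns an exponentially small gap into a power of the coupling.

The exponent 2 in Eq. (18) has the same origin as in Ref. [8]. The new feature is that loss brings the van Hove ring to the Fermi level at any density.

The exponent 3/2 in Eq. (17) comes from nonorthogonality. Inside the exceptional ring, the Petermann factor diverges as $x/(x-\epsilon)$. Pairing cuts off this divergence at $x-\epsilon\sim(x\Delta^2)^{1/3}$, so the gap integral grows as $(x/\Delta)^{2/3}$.

### B. Exceptional-ring superfluid regimes

The quasiparticle exceptional rings are the zeros of $\mathcal B^2=4r[(\epsilon-x)(\epsilon-\mu)^2-xd]$, as in Ref. [10]. For $\mu>x$, the product $(\epsilon-x)(\epsilon-\mu)^2$ has the local maximum $4(\mu-x)^3/27$. For $\Gamma>0$ there are thus three rings exactly when

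$$
t\equiv\frac{\mu-x}{(xd)^{1/3}}>\frac{3}{2^{2/3}} . \tag{19}
$$

Reference [10] suggested that Δ and μ may be continuous across this boundary. By Theorem 1 they are analytic there.

For $\alpha<v_F/\sqrt2$, the boundary tends to $\Gamma_E$ as $E_b\to0$, because $\mu-x\to0$ on it. The variable $t$ is also the argument of Φ in the gap equation [Eq. (C3)]. Since $\Phi'(t)<0$ for $t\ge0$, all maximizers of Φ are negative. At sufficiently weak coupling, the largest gap therefore lies next to the spectral transition, on its one-ring side.

## V. Conclusion

Within NH mean-field theory, weak spin-selective loss enhances the gap of the two-dimensional Rashba gas for all parameters, and the optimal loss is always finite. At weak coupling the optimum is given by Eq. (15), and the maximal gap by Eq. (17) or (18).

These statements concern the uniform, zero-temperature, post-selected theory of Ref. [10]. They do not include fluctuations, finite-momentum pairing or quantum jumps. Theorem 4 omits the single value $\alpha=v_F/\sqrt2$ and is asymptotic in $L$. The ratio of the two peak heights grows only as $\sqrt L$, so their asymptotic ordering sets in slowly. We do not claim that the peaks are resolved at $L\approx6$, the weakest coupling used in Ref. [10].

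## Appendix A: Uniqueness and the strong-loss limit

In Appendices A and C we set $E_F=1$, and constants may depend on $r$.

**Convexity.** For $d>0$, $W$ is analytic in the parameters. Also $W-\xi=d/2\epsilon+O(\epsilon^{-2})$, uniformly in a small complex neighborhood of any real parameter values. Hence $F$ is analytic and can be differentiated under the integral.

Equation (6) can be written as $d=u-\Sigma+\lambda^2(\xi^2+G)/u$. The right side is convex in $u$, with derivative

$$
\Pi/u=1-\lambda^2(\xi^2+G)/u^2>0. \tag{A1}
$$

So $u$ is increasing and concave in $d$, and $W=\sqrt{u-G}$ has $W_{dd}<0$.

Next, $W^2$ is the larger eigenvalue of

$$
\begin{pmatrix}\xi^2+d&\lambda\Delta\\ \lambda\Delta&\lambda^2-G\end{pmatrix}.
$$

Take its normalized eigenvector at $\xi=\xi_0$. For $\lambda>0$ its first component $a$ is nonzero. The Rayleigh quotient gives $W\ge\sqrt{a^2\xi^2+b}$, with equality at $\xi_0$, where $b=W(\xi_0)^2-a^2\xi_0^2>0$. Thus $W_{\xi\xi}>0$. We conclude that $F_{dd}<0<F_{\mu\mu}$.

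**Large $d$ or Γ.** Put $E_0=\sqrt{\xi^2+d}$, $\Lambda=\sqrt{G+d}$ and $\beta=\lambda^2/u\le4r\epsilon/(\xi^2+\Lambda^2)$. By Eq. (6), $W^2=\xi^2+d/(1-\beta)$. If $\beta\le1/2$ for all ε, Eqs. (7) and (A1) give

$$
\frac{u}{W\Pi}=\frac{1+O(\beta)}{E_0},\qquad W_{\lambda^2}=O\!\left(\frac{d}{E_0(\xi^2+\Lambda^2)}\right). \tag{A2}
$$

We have $\xi^2+\Lambda^2\ge E_0\Lambda$ and $A=\int(1-\xi/E_0)\,\mathrm d\epsilon\ge\int d/(2E_0^2)\,\mathrm d\epsilon$. Equation (9) then yields $N=A[1+O(1/\Lambda)]$.

For $\mu<0$ we have $\beta\le r/|\mu|$, so $N\to0$ as $\mu\to-\infty$. Also $N\ge A\to\infty$ as $\mu\to\infty$. The number equation thus has a unique solution $\mu(d,G)$. The function $\mathcal T(d,G)=T(\mu(d,G),d,G)$ satisfies

$$
\mathcal T_d=2\left(F_{dd}-F_{d\mu}^2/F_{\mu\mu}\right)<0. \tag{A3}
$$

On this solution $\mu<1$. Hence $\epsilon\le|\xi|+1$ and $\beta=O(1/\Lambda)$ for large Λ. Using $\int_0^\infty[E_0^{-1}-2/(2\epsilon+1)]\,\mathrm d\epsilon=\ln(A/d)$ and integrating Eq. (A2), we find

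$$
\mathcal T=\ln(2/d)+O\!\left(\Lambda^{-1}+\Lambda^{-2}\ln(\Lambda/\Delta)\right). \tag{A4}
$$

In particular, $\mathcal T\to-\infty$ as $d\to\infty$.

**Small $d$.** Since $|W_\xi|\le1$, dominated convergence gives $N\to N_0$ as $d\to0$. By monotonicity, $\mu(d,G)\to\mu_0(x)$, uniformly for bounded $x$.

The limit of $u/(W\Pi)$ is not locally integrable. If $\mu_0\ge x-r$, it diverges at least as $1/|\xi-\xi_+|$. Otherwise $\mu_0=1$, and it diverges as $1/|\xi|$. Fatou's lemma gives $\mathcal T\to+\infty$.

**Proof of Theorem 1.** By Eq. (A3) and the two limits, $\mathcal T=L$ has exactly one solution. It is analytic by the implicit function theorem.

For the spectral bound, note that $W\ge\Delta$ and $(\Pi+d)^2-4dW^2=Q^2+4dG\ge0$. The polynomial in Eq. (5) is therefore nonnegative at $E=\Delta$, which lies at or to the left of its vertex. Real roots are thus at least Δ, and complex roots have real part $W\ge\Delta$. ∎

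**Proof of Theorem 2(b).** For Γ larger than a constant independent of $E_b$, Eq. (A4) gives

$$
|\ln(d/2E_b)|\le C\,\Gamma^{-1}(1+|\ln d|). \tag{A5}
$$

At fixed $E_b$, it follows that $d\to2E_b$ as $\Gamma\to\infty$. Also $A\to2$, so $\mu=(A-d/A)/2$ converges. Equations (9) and (A2) now give $A=2+O(\Gamma^{-2}\ln\Gamma)$. From Eq. (A1),

$$
\frac{u}{W\Pi}-\frac1{E_0}=\frac{4r\epsilon\,[1+O(1/\Gamma)]}{E_0(\xi^2+G)}+O\!\left(\frac{\epsilon}{GE_0^3}\right).
$$

Since $\epsilon/E_0=1+O(1/(1+\epsilon))$, this integrates to $2\pi r/\Gamma+O(\Gamma^{-2}\ln\Gamma)$. By the gap equation, the integral equals $\ln[d/(AE_b)]$. This is Eq. (10). ∎

## Appendix B: Enhancement by weak loss

Here we prove Theorem 2(a), in units with $r=1$. Let $\chi=-F_G$ at $G=0$. Then

$$
\mathcal T_G=2\left(F_{dG}-\frac{F_{d\mu}F_{\mu G}}{F_{\mu\mu}}\right)=-2\left.\frac{\mathrm d\chi}{\mathrm dd}\right|_{N}.
$$

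Since $\partial d/\partial G=-\mathcal T_G/\mathcal T_d$, it suffices by Eq. (A3) to show that χ has a negative derivative with respect to Δ at fixed $N$.

**Step 1: a formula for χ.** Define

$$
e=q^2-1-\mu,\qquad R(q)=\sqrt{e^2+d},\qquad f(q)=1-e/R .
$$

With $\epsilon=p^2$, we have $2W=R(p+1)+R(p-1)$ and $\Pi=R(p+1)R(p-1)$. Hence

$$
N=2\int_0^\infty\max(q,1)\,f\,\mathrm dq=A+2\int_0^1f\,\mathrm dq. \tag{B1}
$$

Equations (7) and (9) give $2\chi=\int_0^1f\,\mathrm dq-d\cdot J$, where $J=\int_0^\infty\mathrm d\epsilon/(W\Pi)$.

First suppose $-d/4<\mu<0$. Since $R(p+1)^2-R(p-1)^2=8p\xi$,

$$
J=\int_0^\infty\frac{\mathrm dp}{2\xi}\left[\frac1{R(p-1)}-\frac1{R(p+1)}\right]
=\int_0^1\frac{(e+2)\,\mathrm dq}{(e^2-4\mu)R}-\int_{-\mu}^\infty\frac{\mathrm de}{(e^2-4\mu)R}. \tag{B2}
$$

In the second step we substituted $p=q\pm1$, so that $\xi=e+2\pm2q$.

Let $M(Z)=d+4\mu(1-Z^2)$, which is positive, and let $Z_1=\sqrt{\mu^2+d}/|\mu|$. The substitution $Z=R/e$ turns the last integral in Eq. (B2) into $\int_1^{Z_1}\mathrm dZ/M(Z)$.

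For the other integral take $Z=qR/(e+2\mu)$, which runs from 0 to $-Z_1$. Using $q^2=e+1+\mu$, one checks that

$$
M(Z)=\frac{(e^2-4\mu)M(q)}{(e+2\mu)^2},\qquad
\frac{1}{M(Z)}\frac{\mathrm dZ}{\mathrm dq}=\frac1R\left[\frac{e+2\mu}{M(q)}-\frac{e+2}{e^2-4\mu}\right].
$$

That integral therefore equals $\int_0^1(e+2\mu)\,\mathrm dq/[RM(q)]+\int_0^{Z_1}\mathrm dZ/M(Z)$.

Now set $y=1-q^2$ and $P=R+e+2y$, so that $M(q)=(R+e+2\mu)P$. Combining the pieces gives

$$
J=\int_0^1\frac{R+e+2\mu}{RM(q)}\,\mathrm dq=\int_0^1\frac{\mathrm dq}{RP}.
$$

Both $J$ and the last integral are real analytic in $\mu\in\mathbb R$, so they agree for all μ. Since $d/R=f\,(R+e)$, we arrive at

$$
2\chi=\int_0^1f\,h\,\mathrm dq,\qquad h=\frac{2y}{P}. \tag{B3}
$$

**Step 2: the shift of μ.** Let $\mathcal D=\Delta\,\mathrm d/\mathrm d\Delta$ at fixed $N$. Put $e_0=-\mathcal D\mu$ and $z=e-e_0$. Then $\mathcal Df=zd/R^3$, and Eq. (B1) gives

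$$
\int_0^\infty\max(q,1)\,\frac{z}{R^3}\,\mathrm dq=0. \tag{B4}
$$

Since $z$ is strictly increasing in $q$, it is either negative on $[0,1)$ or positive on $(1,\infty)$. In both cases

$$
\int_0^1zR^{-3}\,\mathrm dq<0. \tag{B5}
$$

We also need the bound $e_0\ge-c\Delta$ with $c=\sqrt3$. The function $e+c\Delta$ is increasing in $q$, and the weight in Eq. (B4) is nondecreasing. It therefore suffices to show $\int_0^\infty(e+c\Delta)R^{-3}\,\mathrm dq\ge0$. With $v=e/\Delta$ and $v_1=(1+\mu)/\Delta$, this integral is a positive multiple of

$$
\int_{-v_1}^\infty\frac{(v+c)\,\mathrm dv}{(1+v^2)^{3/2}\sqrt{v+v_1}} .
$$

For $v_1\le c$ the integrand is nonnegative. For $v_1>c$, the interval $(-c,0)$ contributes at least $(\sqrt{1+c^2}-1)/\sqrt{v_1}=1/\sqrt{v_1}$. The negative part has magnitude at most

$$
\max_{v>c}\frac{(v-c)^{3/2}}{v^2}\int_c^{v_1}\frac{\mathrm dv}{v\sqrt{(v-c)(v_1-v)}}
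=\frac{(3c)^{3/2}}{16c^2}\,\frac{\pi}{\sqrt{cv_1}}=\frac{3\pi}{16\sqrt{v_1}} .
$$

Since $3\pi<16$, the bound follows.

**Step 3: the sign of $\mathcal D\chi$.** We have $\mathcal DP=(R+e)(R-z)/R$, so Eq. (B3) gives

$$
\frac{2\,\mathcal D\chi}{d}=\int_0^1h\left[\frac{z}{R^3}+\frac{z-R}{R^2P}\right]\mathrm dq. \tag{B6}
$$

Regard $e=-\mu-y$, $R$, $b=R+e$ and $h=2y/(2y+b)$ as functions of $y>0$. Then $b$ is decreasing and $h$ is increasing. Also $z=y_0-y$, where $y_0=-\mu-e_0$.

If $y_0\le0$, the integrand in Eq. (B6) is negative and we are done. Otherwise let $h_0,b_0,R_0$ denote the values at $y_0$. We claim that the integrand is at most $h_0z/R^3$, that is,

$$
(h_0-h)\,z\ge hR(z-R)/P. \tag{B7}
$$

The left side is nonnegative, so this holds for $z\le R$. If $z>R$, then $y<y_0$ and

$$
h_0-h\ge\frac{2y}{2y+b_0}-\frac{2y}{2y+b}\ge\frac{h(b-b_0)}{P}=\frac{h(R-R_0+z)}{P}.
$$

Thus Eq. (B7) follows from $z^2+R^2\ge R_0z$. To check this, note that $z>R$ implies $e_0=e-z<0$. Step 2 then gives $R_0=\sqrt{e_0^2+d}\le2\Delta\le2R$, as required.

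Equations (B5)–(B7) give $\mathcal D\chi<0$. ∎

## Appendix C: Weak-coupling asymptotics

**Preliminary bounds.** By Eq. (A5), there is a fixed $\Gamma_1$ such that $d\le CE_b^{2/3}$ for all $\Gamma\ge\Gamma_1$ and small $E_b$. It remains to treat bounded $x$.

For any $d_1>0$, Eq. (A3) bounds $\mathcal T$ above on $d\ge d_1$, uniformly for bounded $x$. Hence $L\to\infty$ forces $d\to0$ and $\mu\to\mu_0(x)$, both uniformly.

The hypotheses of Theorems 3 and 4 exclude $\mu_0=x=0$. So $\Sigma=\xi^2+4r(x+\epsilon)$ is bounded below by a positive constant. On bounded ranges of ε this gives

$$
\Pi\ge C^{-1}(|Q|+\Delta),\qquad \frac{u}{W\Pi}\le\frac{C}{(|\xi|+\Delta)(|Q|+\Delta)}. \tag{C1}
$$

Large ε contributes $O(1)$ to $T$, and each simple zero of the cubic $\xi Q$ contributes $O(\ln(1/d))$. A multiple zero occurs in the limit only if $\mu_0=x$ or $\mu_0=x-r$. Therefore

$$
L\le C\ln(1/d) \tag{C2}
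$$

uniformly for bounded $x$ away from $x_E$ and $x_V$.

Below, η is the half-width of a window in ξ. We first let $d\to0$ and then $\eta\to0$.

**Proof of Theorem 3.** Near $\xi_\pm$, up to factors $1+O(\eta)$,

$$
W=|\xi_\pm|,\qquad u=\xi_\pm^2+G,\qquad \Pi^2=(4rs)^2(\xi-\xi_\pm)^2+2d\,\Sigma(\xi_\pm).
$$

This window contributes $[w_\pm+O(\eta)]\ln(1/d)$ to $T$, where

$$
w_\pm=\frac{|\xi_\pm|}{4rs}\left(1+\frac{G}{\xi_\pm^2}\right)=\frac{|1\pm s|}{2s}+\frac{x}{2rs|1\pm s|}.
$$

The point $\xi=0$ lies outside the integration range if $\mu_0<0$. If $\mu_0>x$, then $Q<0$ there, $W$ stays away from zero, and there is no singularity.

If $0<\mu_0<x$, then near $\xi=0$ we have $u/\Pi\simeq w_0$ and $W^2\simeq\xi^2+w_0d$, again up to factors $1+O(\eta)$. Here $w_0=x/(x-\mu_0)$. This window contributes $[w_0+O(\eta)]\ln(1/d)$.

Thus $L=[w+o(1)]\ln(1/d)$, where $w$ is the sum of the weights present. It equals $w_++w_-$ in the first two rows of the table, $w_++w_-+w_0$ in the third, and $w_0$ in the fourth. Inserting $\mu_0$ from Eq. (12) gives the stated values. ∎

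**Exceptional resonance.** Let $x\to x_E>0$ and $d\to0$ at any relative rate. Put $\delta=\mu-x$, which tends to zero, and $z=Q/4r$. In the window $|\xi|<\eta$ we have $z+\delta=-\xi+\xi^2/4r$. Up to factors $1+O(\eta)$, it follows that

$$
|\xi|=|z+\delta|,\qquad |\mathrm dz/\mathrm d\epsilon|=1,\qquad u=4rx .
$$

For $z\le0$, Eq. (4) gives $W^2\ge\Pi/2$. By Eq. (C1), the kernel $u/(W\Pi)$ is then $O((|z|+\Delta)^{-3/2})$, and its integral is $O(\Delta^{-1/2})$.

For $z>0$, Eq. (6) gives

$$
W^2\Pi^2=\xi^2\Pi^2+\frac{2du\,\Pi^2}{\Pi+Q+d}\ge\xi^2Q^2+duQ,
$$

and hence

$$
\frac{u}{W\Pi}\le\frac{x\,[1+O(\eta)]}{\sqrt{z^2(z+\delta)^2+x\Delta^2z}}.
$$

For $z\ge\Delta/\eta$ we have $\Pi=Q[1+O(\eta)]$, so this bound is an equality there to the stated accuracy. The integral of its right side over $0<z<\Delta/\eta$ is $O_\eta(\Delta^{-1/2})$. Its integral beyond the window is $O_\eta(1)$. The part of $T$ from outside the window is $O_\eta(\ln(1/d))$.

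We now rescale $z$ by $(xd)^{1/3}$. All the additive errors are $o(\Delta^{-2/3})$, and Φ is bounded. Thus

$$
L=(x/\Delta)^{2/3}\,[\Phi(t)+o(1)],\qquad t=\frac{\mu-x}{(xd)^{1/3}}, \tag{C3}
$$

with an error that is uniform in $t$.

**Van Hove resonance.** Let $x\to x_V$ and $d\to0$, and put $u_V=4r(x+r)$. In the window $|\xi-2r|<\eta$, up to factors $1+O(\eta)$,

$$
W=2r,\qquad u=u_V,\qquad \Pi^2=Q^2+4du_V .
$$

Extending the integral of $(Q^2+4du_V)^{-1/2}$ to all ξ costs $O_\eta(1)$. The rest of $T$ is again $O_\eta(\ln(1/d))$. Rescaling $\xi-2r$ by $(4du_V)^{1/4}$ gives

$$
L=\frac{(x+r)^{3/4}}{r^{1/4}\Delta^{1/2}}\,[\Psi(t')+o(1)],\qquad t'=\frac{\mu-x+r}{\Delta}\sqrt{\frac{r}{x+r}}, \tag{C4}
$$

uniformly in $t'$.

**Proof of Theorem 4.** Equations (A5) and (C2) give $\Delta\le CE_b^{\,c}$ outside any fixed neighborhoods of the resonances. Along any sequence with $x\to x_E$, Eq. (C3) gives $\limsup L^{3/2}\Delta\le x_E\Phi_*^{3/2}$. Together these prove the upper bound in Eq. (17).

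For the lower bound, recall that $\mu_0-x$ has opposite signs at the two ends of $U_E$. So $t$ tends to $+\infty$ at one end and to $-\infty$ at the other. By Theorem 1, $t$ is continuous in Γ. For small $E_b$, some $\Gamma\in U_E$ therefore makes $t$ equal to a fixed maximizer of Φ. At that point $\mu-x\to0$, so $x\to x_E$, and Eq. (C3) shows that the upper bound is attained.

The same argument with $t'$, $\mu_0-x+r$ and Eq. (C4) proves Eq. (18). The intervals can be chosen arbitrarily small, and $L^{-3/2}\gg L^{-2}\gg E_b^{\,c}$. This proves the statement on the optimal loss. ∎
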